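\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{\textbf{Structure and Linear-Time Recognition of Submodular\\ Spanning Tree and Arborescence Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{spanning tree game}, a coalition of players pays for a cheapest tree that connects it to a source. The \emph{arborescence game} is the generalization in which the cost of a link may depend on its direction. Neither game is submodular in general. Koh and Sanit\`a showed that submodular spanning tree games can be recognized in polynomial time.

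We strengthen their theorem in three ways. We decide submodularity in deterministic linear time, which is optimal. We remove the assumption that costs are symmetric. Finally, we describe the submodular instances explicitly: up to a modular term, their characteristic functions are exactly the weighted coverage functions of totally balanced set families. As a consequence, computing the Shapley value and testing core membership also take linear time on submodular instances.
\end{abstract}

\section{Introduction}

A \emph{cooperative cost game} consists of a set $N$ of players and a function $\nu:2^N\to\R$ with $\nu(\emptyset)=0$, which records what each coalition would pay on its own. An \emph{allocation} is a vector $\xi\in\R^N$ whose entries sum to $\nu(N)$. It belongs to the \emph{core} if no coalition $S$ is charged more than $\nu(S)$. The game is \emph{submodular} if
\[\nu(S)+\nu(T)\ge \nu(S\cup T)+\nu(S\cap T)\qquad\text{for all }S,T\subseteq N.\]
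The core of a submodular game is nonempty and contains the Shapley value \cite{Sha}. It is therefore useful to know which instances of a given game are submodular. Answers are available for coloring and vertex cover games \cite{Oka} and, more recently, for flow games \cite{XZF}.

We study this question for network games with a source $r$. In the \emph{spanning tree game} \cite{Bir,CK}, the input is a complete graph on $N\cup\set r$ with edge weights $w$, and $\nu(S)$ is the least weight of a tree with vertex set $S\cup\set r$. In the \emph{arborescence game} (see \cite{DM}), the input is a digraph $D$ on $N\cup\set r$ with real arc costs $c$, in which $r$ has an arc to every player. Here $\nu(S)$ is the least cost of an arborescence with vertex set $S\cup\set r$ that is directed away from $r$. Replacing each edge by two opposite arcs turns the first game into a special case of the second. We write $n$ for the number of players and $m$ for the number of arcs.

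Already for spanning tree games, testing core membership is coNP-hard \cite{FKFH} and computing the Shapley value is \#P-hard \cite{And}. Kobayashi and Okamoto \cite{KO} characterized the submodular spanning tree games with two distinct weights. Koh and Sanit\`a \cite{KS} solved the problem for arbitrary weights. Their characterization excludes certain cycles from each threshold graph of $w$ and imposes one submodular inequality for each so-called candidate edge. They prove that this can be checked in polynomial time, without optimizing the exponent. Their procedure inspects all sets of four vertices and computes minimum spanning trees for up to $\binom n2$ pairs, so as described it takes at least order $n^4$ time. We are not aware of a faster test, or of a characterization for arborescence games.

\medskip
\noindent{\bf Our results and techniques.}
We prove that an arborescence game is submodular if and only if
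\[\nu(S)=\sum_{v\in S}b_v+\sum_{K\in\K:\,K\cap S\ne\emptyset}\lambda_K\qquad\text{for all }S\subseteq N,\]
where $b\in\R^N$, the weights $\lambda_K$ are positive, and $\K$ is a totally balanced family. Every function of this form occurs. In $O(n+m)$ time, we decide submodularity and find this expression when it exists. For spanning tree games the bound is $O(n^2)$, which matches the number of weights that any algorithm has to read. The formula extends a result of Ando and Kato \cite{AK}, who represented ultrametric instances as cost allocation games on rooted trees.

Our starting point is the amount $a(uv)$ that two players save by cooperating. In Section~\ref{sec:prelim} we split the problem into two questions. Is the weight of a maximum forest on $S$, with respect to $a$, a supermodular function of $S$? Can every coalition actually achieve the savings of its maximum forest?

Sections~\ref{sec:taut}--\ref{sec:vines} answer the first question. We find an elimination ordering of the players by partition refinement, and we build $\K$ by inserting the players in that order. The part of the family already built sorts the edges at the next player in linear time. Section~\ref{sec:conflicts} answers the second question: the only obstruction is a certain path whose two end edges must both point inwards. The main theorem is in Section~\ref{sec:main}, and Section~\ref{sec:alloc} applies it to allocations.

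Several of our tools have earlier sources. Lemma~\ref{lem:local} is a counterpart of the exclusion of bad holes and diamonds in \cite{KS}, and our inequalities $\lambda(K)\ge0$ play the role of the candidate-edge inequalities there. Elimination orderings of symmetric matrices are due to Laurent and Tanigawa \cite{LT}, and our taut sequences are their weighted chordless walks. Sums of weighted clusters, four-point conditions, and totally balanced dissimilarities have been studied in classification theory \cite{BD,BPC}. The set systems of Section~\ref{sec:vines} are a form of the vines of Bedford and Cooke \cite{BC}, whose connection with strongly chordal graphs is developed by Tran, Tran and Tsujie \cite{TTT}.

\section{Preliminaries and notation}
\label{sec:prelim}

We write $S+v$ for $S\cup\set v$ and $S-v$ for $S\setminus\set v$. For a function $g:2^N\to\R$ and distinct players $u,v\notin S$, let
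\[\Delta_{uv}g(S):=g(S+u+v)-g(S+u)-g(S+v)+g(S).\]
The function $g$ is supermodular if and only if all these numbers are nonnegative. For $K\subseteq N$, let $g_K(S):=\max\set{|K\cap S|-1,0}$. Then
\begin{equation}\label{eq:delta}
\Delta_{uv}g_K(S)=\begin{cases}1&\text{if $u,v\in K$ and $K\cap S=\emptyset$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The \emph{saving} of an arc $(u,v)$ between players is $\sigma(u,v):=c(r,v)-c(u,v)$. A \emph{branching} is an orientation of a forest in which every in-degree is at most one. Deleting $r$ from an arborescence leaves a branching, and every branching arises in this way. Hence
\[\pi(S):=\sum_{v\in S}c(r,v)-\nu(S)\]
is the largest total saving of a branching in $D[S]$. The \emph{weight} of a pair of distinct players is
\[a(uv):=\pi(\set{u,v})=\max\set{0,\sigma(u,v),\sigma(v,u)},\]
where missing arcs are ignored. Let $\varphi(S)$ be the maximum weight of a forest in the complete graph on $S$. For $t\ge0$, let $H_t$ be the graph on $N$ whose edges are the pairs of weight greater than $t$, and let $H:=H_0$. Note that $H$ has at most $m$ edges. If $\kappa_t(S)$ is the number of components of $H_t[S]$, then Kruskal's algorithm gives
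\begin{equation}\label{eq:kruskal}
\varphi(S)=\int_0^\infty\big(|S|-\kappa_t(S)\big)\,dt.
\end{equation}
From now on, all vertices are players.

Running times refer to the unit-cost RAM. The recognition algorithm only adds, subtracts and compares costs. We keep the positive weights in a lazily initialized $n\times n$ array \cite[Exercise~2.12]{AHU}, so that any $a(uv)$ can be read in constant time after $O(n+m)$ preprocessing.

\begin{lemma}\label{lem:split}
The game is submodular if and only if $\varphi$ is supermodular and $\pi=\varphi$.
\end{lemma}

\begin{proof}
The game is submodular exactly when $\pi$ is supermodular, and $\pi\le\varphi$ always holds. It remains to prove that $\pi(S)\ge\varphi(S)$ when $\pi$ is supermodular. We use induction on $|S|$, the case $|S|\le1$ being trivial. As $a\ge0$, some spanning tree on $S$ has weight $\varphi(S)$. Let $v$ be a leaf of this tree, with neighbor $u$. Then
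\[\pi(S)\ge\pi(S-v)+\pi(\set{u,v})-\pi(\set u)\ge\varphi(S-v)+a(uv)\ge\varphi(S).\qedhere\]
\end{proof}

\begin{definition}\label{def:tb}
A family $\K$ of subsets of $N$ is \emph{totally balanced} if $N$ has an ordering $\prec$ such that, for each $v$, the sets $\set{u\in K:u\preceq v}$ with $v\in K\in\K$ form a chain under inclusion. A \emph{totally balanced representation} of $a$ is such a family, with all members of size at least two, together with numbers $\lambda_K>0$ satisfying
\[a(uv)=\sum_{K\in\K:\,u,v\in K}\lambda_K\qquad\text{for all distinct }u,v\in N.\]
\end{definition}

This notion of total balancedness agrees with the usual one in terms of forbidden cycles \cite{BK,HKS}. The next lemma is the familiar counting argument for join trees (see \cite{BG}).

\begin{lemma}\label{lem:rep}
If $(\K,\lambda)$ is a totally balanced representation of $a$, then $\varphi=\sum_{K\in\K}\lambda_Kg_K$. In particular, $\varphi$ is supermodular.
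\end{lemma}

\begin{proof}
A forest on $S$ has weight $\sum_K\lambda_Ke_K$, where $e_K\le g_K(S)$ is the number of its edges inside $K$. We construct a forest with $e_K=g_K(S)$ for all $K$. For $v\in S$, consider the members of $\K$ that contain both $v$ and an earlier vertex of $S$. If there are any, the chain condition gives an earlier vertex of $S$ that lies in all of them, and we join $v$ to this vertex. The result is a forest in which every vertex of $K\cap S$ except the first contributes an edge inside $K$. Supermodularity follows from \eqref{eq:delta}.
\end{proof}

\section{Taut paths}
\label{sec:taut}

This section collects consequences of the following property, which we denote by $(\star)$:
\begin{center}
\emph{The function $\varphi$ is supermodular.}
\end{center}
They all come from one observation about the graphs $H_t$.

\begin{lemma}\label{lem:key}
Suppose $(\star)$. Let $u,v\notin S$ be distinct. Assume that some $u$--$v$ path has at least one inner vertex, has all its inner vertices in $S$, and uses only pairs of weight at least $a(uv)$. Then for every $t\ge0$, at most one component of $H_t[S]$ is adjacent in $H_t$ to both $u$ and $v$.
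\end{lemma}

\begin{proof}
Let $j_t$ be the number of such components. Counting components shows that $-\Delta_{uv}\kappa_t(S)$ equals $1-j_t$ if $uv\in E(H_t)$ or $j_t\ge1$, and equals $0$ otherwise. If $uv\in E(H_t)$, then the given path lies in $H_t$, so $j_t\ge1$. By \eqref{eq:kruskal},
\[0\le\Delta_{uv}\varphi(S)=-\int_0^\infty\max\set{j_t-1,0}\,dt.\]
Since $j_t$ is a right-continuous step function of $t$, it never exceeds $1$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose $(\star)$.
\begin{enumerate}
\item[(a)] The graph $H$ is chordal.
\item[(b)] If $u,v,x,y$ are distinct and $a(ux),a(vx)\ge a(uv)$, then
\[a(xy)\ge\min\set{a(ux),a(vx),a(uy),a(vy)}.\]
\item[(c)] If $uv$ is a lightest pair in $X\subseteq N$ and $y\in N-u-v$, then
\[a(xy)\ge\min\set{a(uv),a(uy),a(vy)}\qquad\text{for all }x\in X-y.\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ has an induced cycle of length at least four, let $u,v$ be nonadjacent vertices on it and let $S$ consist of its other vertices. As $a(uv)=0$, this contradicts Lemma~\ref{lem:key} for $t=0$. Part (b) is Lemma~\ref{lem:key} with $S=\set{x,y}$ and $t=a(xy)$. Part (c) is trivial for $x\in\set{u,v}$, and otherwise follows from (b).
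\end{proof}

\begin{definition}
For distinct vertices $x,y,z$, we say that $y$ is \emph{between} $x$ and $z$ if
\[a(xz)<\min\set{a(xy),a(yz)}.\]
A sequence $x_0,\dots,x_k$ is \emph{taut} if $x_i$ is between $x_{i-1}$ and $x_{i+1}$ for all $0<i<k$. A taut sequence of distinct vertices is a \emph{taut path}.
\end{definition}

Tautness only constrains consecutive triples. Under $(\star)$, it controls all pairs of the sequence.

\begin{lemma}\label{lem:taut}
Suppose $(\star)$. Every taut sequence $x_0,\dots,x_k$ with $k\ge2$ is a path. Moreover,
\[a(x_0x_k)\le\min\set{a(x_0x_{k-1}),a(x_1x_k)}\quad\text{and}\quad a(x_0x_k)<a(x_ix_{i+1})\ \text{ for }0\le i<k.\]
\end{lemma}

\begin{proof}
For $k=2$ this is the definition. Let $k\ge3$ and assume the lemma for shorter sequences. The only possible repetition is $x_0=x_k$, and it would give
\[a(x_0x_{k-1})<a(x_0x_1)=a(x_1x_k)<a(x_{k-1}x_k)=a(x_0x_{k-1}).\]
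So the sequence is a path. By symmetry, assume $t:=a(x_0x_{k-1})\le a(x_1x_k)$. By induction, all consecutive pairs have weight greater than $t$. It therefore suffices to prove $a(x_0x_k)\le t$.

Suppose that $a(x_0x_k)>t$. Let $j$ be the least index with $a(x_jx_{k-1})>t$, so that $1\le j\le k-2$. Put $u:=x_j$, $v:=x_k$ and $S:=\set{x_0,\dots,x_{j-1},x_{k-1}}$. The induction hypothesis for $x_j,\dots,x_k$ shows that both pairs of the path $u,x_{k-1},v$ have weight at least $a(uv)$. However, $\set{x_0,\dots,x_{j-1}}$ and $\set{x_{k-1}}$ are two components of $H_t[S]$, and each is adjacent in $H_t$ to both $u$ and $v$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\section{Convex sets and elimination orderings}
\label{sec:order}

\begin{definition}
An ordering $\prec$ of $N$ is an \emph{elimination ordering} if no vertex is between two earlier vertices. That is, $a(yz)\ge\min\set{a(xy),a(xz)}$ for all distinct $y,z\prec x$. A set $C\subseteq N$ is \emph{convex} if it contains every taut path whose two ends lie in $C$.
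\end{definition}

Our aim is to find an elimination ordering in linear time under $(\star)$. It is enough to find an ordering whose initial segments are all convex. We maintain an ordered partition of $N$ in which every initial union of classes is convex, and we refine it until the classes are singletons.

The following observation will be used twice. If $C\subseteq C'$, where $C'$ is convex and $C$ is not, then some taut path $x_0,\dots,x_k$ with $k\ge2$ has its ends in $C$ and all its inner vertices in $C'\setminus C$.

The first partition comes from the cliques of $H$. In $O(n+m)$ time, one can test whether $H$ is chordal and, if so, list its maximal cliques $Q_1,\dots,Q_q$ with the \emph{running intersection property} \cite{BP,TY}. This means that for each $j\ge2$, the set $S_j:=Q_j\cap(Q_1\cup\dots\cup Q_{j-1})$ is contained in some $Q_i$ with $i<j$. Let $S_1:=\emptyset$ and $X_j:=Q_j\setminus S_j$.

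\begin{lemma}\label{lem:cliques}
Suppose $(\star)$. For each $j$, the set $C:=X_1\cup\dots\cup X_{j-1}$ is convex, and the neighbors in $C$ of any $x\in X_j$ in the graph $H$ are exactly the vertices of $S_j$.
\end{lemma}

\begin{proof}
Clearly $x$ is adjacent to all of $S_j$. Let $y\in C$ be a neighbor of $x$, and let $Q_\ell$ be the first clique containing both. Then $\ell\ge j$. If $\ell>j$, then $x,y\in S_\ell$, and an earlier clique contains both. So $\ell=j$ and $y\in S_j$.

We prove convexity by downward induction on $j$, so we may assume that $C\cup X_j$ is convex. If $C$ is not, take a taut path $x_0,\dots,x_k$ with $k\ge2$, ends in $C$ and inner vertices in $X_j$. Its consecutive pairs are edges of $H$, so $x_0,x_k\in S_j$. Choose $i<j$ with $S_j\subseteq Q_i$, and choose $z\in Q_i\setminus Q_j$. Then $z$ is adjacent to $x_0$ and $x_k$, but not to $x_1$ or $x_{k-1}$. Thus $z,x_0,\dots,x_k,z$ is taut, contrary to Lemma~\ref{lem:taut}.
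\end{proof}

Next we show how to split a class $X$ with $|X|\ge2$. Let $C$ be the union of the earlier classes, let $uv$ be a lightest pair in $X$, and put $\tau:=a(uv)$. A vertex $s\in C$ is \emph{uniform} on $X$ if $a(sx)$ is the same for all $x\in X$. It is a \emph{pivot} if it is not uniform on $X$ and $\min\set{a(su),a(sv)}\le\tau$. We define $X'$ as follows.
\begin{itemize}
\item If there is a pivot, choose one, say $s$. Let $t:=\min_{x\in X}a(sx)$ and $X':=\set{x\in X:a(sx)>t}$.
\item If there is no pivot, let $X':=\set u\cup\set{x\in X-u:a(ux)>\tau}$.
\end{itemize}
In both cases $X'$ and $X'':=X\setminus X'$ are nonempty. We replace $X$ by $X',X''$, in this order.

\begin{lemma}\label{lem:refine}
Suppose $(\star)$. If $C$ and $C\cup X$ are convex, then so is $C\cup X'$.
\end{lemma}

\begin{proof}
Otherwise, some taut path $x_0,\dots,x_k$ with $k\ge2$ has its ends in $C\cup X'$ and its inner vertices in $X''$. Since $C$ is convex, we may assume $x_k\in X'$.

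\medskip\noindent
\emph{Case 1: The split uses a pivot $s$.} Note that $t\le\tau$. We first show that $a(x_{k-1}x_k)>t$. If not, then $a(x_{k-1}x_k)=\tau=t$. Hence $a(x_{k-2}x_k)<\tau$, which forces $k=2$ and $x_0\in C$. We now have
\[a(sx_2)>a(sx_1)=a(x_1x_2)=\tau>a(x_0x_2),\]
and in particular $s\ne x_0$. As $C$ is convex, $x_1$ is not between $s$ and $x_0$. So
\[a(sx_0)\ge\min\set{a(sx_1),a(x_0x_1)}>a(x_0x_2).\]
Lemma~\ref{lem:local}(b), applied to $s,x_1,x_2,x_0$ in this order, gives the contradiction
\[a(x_0x_2)\ge\min\set{a(sx_2),a(x_1x_2),a(sx_0),a(x_0x_1)}>a(x_0x_2).\]

Thus $a(x_{k-1}x_k)$ and $a(sx_k)$ both exceed $t=a(sx_{k-1})$, and $x_0,\dots,x_k,s$ is taut. By Lemma~\ref{lem:taut} and the convexity of $C$, we get $x_0\in X'$. The same argument then applies at the other end of the path. So $s,x_0,\dots,x_k,s$ is taut, contrary to Lemma~\ref{lem:taut}.

\medskip\noindent
\emph{Case 2: There is no pivot.} If $x_0\in C$, then $x_0$ is not uniform on $X$, because $a(x_0x_1)>a(x_0x_2)$. In that case $a(x_0u),a(x_0v)>\tau$, and Lemma~\ref{lem:local}(c) gives $a(x_0x)\ge\tau$ for all $x\in X$. So whether or not $x_0\in C$, every pair of vertices of the path has weight at least $\tau$. By tautness, consecutive pairs have weight greater than $\tau$.

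Since $a(ux_1)=a(ux_{k-1})=\tau$, neither end of the path is $u$. It follows that $a(ux_0),a(ux_k)>\tau$. So $u,x_0,\dots,x_k,u$ is taut, again contrary to Lemma~\ref{lem:taut}.
\end{proof}

\begin{lemma}\label{lem:order}
There is an $O(n+m)$ time algorithm that either rejects or returns an ordering of $N$. Under $(\star)$, it returns an elimination ordering.
\end{lemma}

\begin{proof}
Reject if $H$ is not chordal. Otherwise, start from $X_1,\dots,X_q$ and split classes until all are singletons. With each class $X$ we store a list $W(X)$ of earlier vertices, which includes all those that are not uniform on $X$. Initially $W(X_j)=S_j$.

To split $X$, we find $uv$ in one pass. Start with any two vertices of $X$. For each further vertex $y$, replace the current pair $uv$ by a lightest of $uv,uy,vy$. Under $(\star)$, Lemma~\ref{lem:local}(c) shows that the current pair is always a lightest pair among the vertices seen.

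Next, go through $W(X)$. For each $s$ with $\min\set{a(su),a(sv)}\le a(uv)$, read the weights from $s$ to $X$. If $s$ is uniform, delete it from the list and continue. Otherwise stop and use $s$ as the pivot. If the end of the list is reached, there is no pivot. After the split, set $W(X'):=W(X)$ and $W(X''):=W(X)\cup X'$. Under $(\star)$, the final ordering is an elimination ordering by Lemmas~\ref{lem:cliques} and~\ref{lem:refine}.

The time bound does not depend on $(\star)$. Every split has two nonempty parts, so refining $X_j$ takes $|X_j|-1$ splits. All lists involved are subsets of $Q_j$. Apart from readings that end in a deletion, each split costs $O(|Q_j|)$. A vertex deleted from $W(X)$ never enters the list of a subclass of $X$, so the readings that end in a deletion visit each pair in $Q_j\times X_j$ at most once. The total is $O(\sum_j|Q_j||X_j|)$. This is $O(n+m)$, because every vertex of $X_j$ has degree at least $|Q_j|-1$ in $H$.
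\end{proof}

\section{Vines}
\label{sec:vines}

We now turn an elimination ordering into a totally balanced representation. Fix an ordering $\prec$ of $N$, and let $d(v)$ be the number of neighbors of $v$ in $H$ that precede $v$.

\begin{definition}
Suppose that the earlier neighbors of each vertex $v$ are listed as $p_v(1),\dots,p_v(d(v))$. The sets
\[K(v,i):=\set{v,p_v(1),\dots,p_v(i)},\qquad 0\le i\le d(v),\]
are called \emph{clusters}. The lists form a \emph{vine} if, for every $v$,
\begin{enumerate}
\item[(V1)] $a(vp_v(1))\ge\dots\ge a(vp_v(d(v)))$, and
\item[(V2)] for each $K=K(v,i)$ with $i\ge1$, the set $K^-:=K-v$ is a cluster.
\end{enumerate}
For $i\ge1$, the \emph{ends} of $K(v,i)$ are $v$ and $p_v(i)$.
\end{definition}

A vine has $n+|E(H)|$ clusters. We store $K=K(v,i)$ as the pair $(v,i)$, together with a pointer to $K^-$ if $i\ge1$. Three properties follow directly from the definition.
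\begin{itemize}
\item Deleting either end of a cluster gives a cluster, which can be found in constant time.
\item The only cluster contained in $K(v,i)$ that contains both of its ends is $K(v,i)$ itself. Indeed, such a cluster has last vertex $v$, so it is some $K(v,j)$.
\item The clusters form a totally balanced family. Indeed, if $v\in K$, then repeated use of (V2) shows that $\set{u\in K:u\preceq v}$ is one of the nested sets $K(v,j)$.
\end{itemize}

For $K=K(v,i)$ with $i\ge1$, define
\[\mu(K):=a(vp_v(i))-a(vp_v(i+1)),\qquad \lambda(K):=\mu(K)-\sum_{L:\,L^-=K}\mu(L),\]
where $a(vp_v(d(v)+1))$ is read as $0$. All these numbers can be computed in $O(n+m)$ time.

\begin{lemma}\label{lem:weights}
Let a vine be given.
\begin{enumerate}
\item[(a)] If $\lambda\ge0$, then the clusters with $\lambda(K)>0$, with these weights, form a totally balanced representation of $a$.
\item[(b)] If $(\star)$ holds and $\prec$ is an elimination ordering, then $\lambda\ge0$.
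\end{enumerate}
\end{lemma}

\begin{proof}
For $K=K(v,i)$ with $i\ge1$, the difference $g_K(S)-g_{K^-}(S)$ is $1$ if $S$ contains $v$ and one of $p_v(1),\dots,p_v(i)$, and is $0$ otherwise. Also $g_K=0$ for singletons $K$. Using (V1), we obtain
\begin{equation}\label{eq:telescope}
\sum_{|K|\ge2}\lambda(K)g_K(S)=\sum_{|K|\ge2}\mu(K)\big(g_K(S)-g_{K^-}(S)\big)=\sum_{v\in S}\ \max_{u\in S,\,u\prec v}a(uv),
\end{equation}
where $K$ ranges over clusters and an empty maximum is $0$. Taking $|S|=2$ proves (a).

For (b), note that the earlier neighbors of each vertex form a clique in $H_t$. So when the vertices of $S$ are inserted in order, components of $H_t[S]$ never merge. Hence $|S|-\kappa_t(S)$ counts the vertices with an earlier neighbor in $H_t[S]$. By \eqref{eq:kruskal}, the right side of \eqref{eq:telescope} equals $\varphi(S)$. If a cluster $K$ has ends $u$ and $v$, then \eqref{eq:delta} gives
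\[0\le\Delta_{uv}\varphi(N\setminus K)=\sum_{L:\ u,v\in L\subseteq K}\lambda(L)=\lambda(K).\qedhere\]
\end{proof}

A general sorting algorithm would be too slow for establishing (V1). We use the following procedure instead. Its input is a cluster $K$, a subset $I\subseteq K$ and a vertex $y\notin I$. It only needs lists satisfying (V1) and (V2) for the vertices of $K$.

\medskip\noindent
\textsc{Peel}$(K,I,y)$. While the current cluster has at least two vertices, delete one of its ends. Choose an end outside $I$ if there is one, and otherwise choose an end $e$ minimizing $a(ey)$. Finally delete the remaining vertex. Return the vertices of $I$ in reverse order of deletion.

\begin{lemma}\label{lem:peel}
The procedure takes $O(|K|)$ time. Suppose that $(\star)$ holds, that $\prec$ is an elimination ordering, and that $y$ is not between any two vertices of $I$. Then the returned list is in nonincreasing order of weight to $y$.
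\end{lemma}

\begin{proof}
Each deletion takes constant time. By (V1) and the elimination property, the ends of a cluster form a lightest pair in it. Consider a step in which both ends $e,e'$ lie in $I$. As $y$ is not between them, Lemma~\ref{lem:local}(c) shows that every remaining vertex $x\in I$ satisfies
\[a(xy)\ge\min\set{a(ee'),a(ey),a(e'y)}=\min\set{a(ey),a(e'y)}.\]
So whenever a vertex of $I$ is deleted, it has the least weight to $y$ among the remaining vertices of $I$.
\end{proof}

\begin{lemma}\label{lem:vine}
There is an $O(n+m)$ time algorithm that, given an ordering, either rejects or returns a vine. It does not reject if $(\star)$ holds and the ordering is an elimination ordering.
\end{lemma}

\begin{proof}
Process the vertices in order. Let $x$ be the current vertex and let $I$ be its set of earlier neighbors. There is nothing to do if $I=\emptyset$. Otherwise, let $v$ be the last vertex of $I$, and reject unless $K(v,|I|-1)$ exists and equals $I$. Let $p_x$ be the output of \textsc{Peel}$(I,I,x)$, and reject unless it satisfies (V1). The nonempty initial segments of $p_x$ are the clusters visited by \textsc{Peel}. This gives (V2) and the required pointers. The time spent on $x$ is $O(\deg_H(x)+1)$.

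Now suppose that $(\star)$ holds and that $\prec$ is an elimination ordering. Then $x$ is not between two vertices of $I$. By Lemma~\ref{lem:peel}, it remains to prove that $I$ is a cluster. We may assume $|I|\ge2$. Choose $u\in I-v$ minimizing $a(uv)$. The elimination property at $x$ gives $a(uv)>0$. Consider any $y\prec v$ with $y\ne u$ and $a(vy)\ge a(uv)$. The elimination property at $v$ gives $a(uy)\ge a(uv)$. By Lemma~\ref{lem:local}(b),
\[a(xy)\ge\min\set{a(uy),a(vy),a(ux),a(vx)}>0,\]
so $y\in I$. Therefore $I-v=\set{y\prec v:a(vy)\ge a(uv)}$, which is an initial segment of $p_v$.
\end{proof}

\section{Conflicts}
\label{sec:conflicts}

So far only the symmetric weights $a$ have mattered. Directions enter when we ask whether $\pi=\varphi$.

\begin{definition}
An arc $(u,v)$ is \emph{tight} if $\sigma(u,v)=a(uv)>0$. It is \emph{one-way} if it is tight and $(v,u)$ is absent or not tight. A \emph{conflict} is a taut path $x_0,\dots,x_k$ with $k\ge2$ such that $(x_0,x_1)$ and $(x_k,x_{k-1})$ are both one-way.
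\end{definition}

Every edge of $H$ has at least one tight orientation.

\begin{lemma}\label{lem:conflict}
Suppose $(\star)$. Then $\pi=\varphi$ if and only if there is no conflict.
\end{lemma}

\begin{proof}
Let $S$ be the vertex set of a conflict. By Lemma~\ref{lem:taut}, each nonconsecutive pair is strictly lighter than every edge of the subpath that joins it. The edges of the path have positive weight, so the path is the unique maximum forest on $S$. A branching with saving $\varphi(S)$ would have to orient this path with tight arcs. Both end edges would then point inwards, and some vertex would have in-degree two. Hence $\pi(S)<\varphi(S)$.

Conversely, suppose that $\pi(S)<\varphi(S)$ for some $S$. Consider all orientations $F$, by tight arcs, of maximum forests of $H[S]$. Call a vertex of $S$ a \emph{source} of $F$ if its in-degree is zero. No such $F$ is a branching, so some vertex has two entering arcs. Following arcs backwards from them leads to two distinct sources. Thus $F$ contains a path $P=x_0,\dots,x_k$ between two sources whose arcs all point towards one inner vertex $x_i$, its \emph{meeting point}. Call $(F,P)$ \emph{extremal} if $F$ has as few sources as possible and, subject to this, $P$ is as short as possible.

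We claim that in an extremal pair, $x_i$ is between $x_{i-1}$ and $x_{i+1}$. If not, we may assume by symmetry that $a(x_{i-1}x_{i+1})\ge a(x_ix_{i+1})>0$. Replace $(x_{i+1},x_i)$ by a tight orientation of $x_{i-1}x_{i+1}$. The underlying graph is again a maximum forest. No source is created, since $x_i$ keeps the arc from $x_{i-1}$. By extremality no source disappears, so the new arc enters neither $x_0$ nor $x_k$. Skipping $x_i$ in $P$ now gives a shorter path of the same kind, whose meeting point is the head of the new arc. This contradiction proves the claim.

Fix an extremal pair with meeting point $x_i$. If $(x_{i-1},x_i)$ is not one-way, reverse it. This creates no source, so by extremality $x_{i-1}\ne x_0$. We obtain an extremal pair with the same underlying path and with meeting point $x_{i-1}$. Repeating this, we find $1\le\ell\le i$ such that $(x_{\ell-1},x_\ell)$ is one-way and each of $x_\ell,\dots,x_i$ is the meeting point of an extremal pair on this path. Moving in the other direction from the original pair, we likewise find $i\le\ell'<k$ such that $(x_{\ell'+1},x_{\ell'})$ is one-way and each of $x_i,\dots,x_{\ell'}$ is such a meeting point. By the claim, $x_{\ell-1},\dots,x_{\ell'+1}$ is taut, and so it is a conflict.
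\end{proof}

There can be order $n^3$ triples in which one vertex is between the other two. The vine lets us search for conflicts without listing them.

\begin{lemma}\label{lem:search}
Suppose $(\star)$. Given an elimination ordering and a vine for it, one can decide in $O(n+m)$ time whether there is a conflict.
\end{lemma}

\begin{proof}
For a vertex $y$, let $I(y)$ be the set of all $x$ for which there is a taut path $x_0\succ x_1\succ\dots\succ x_k$ with $k\ge1$ such that $(x_0,x_1)$ is one-way and $(x_{k-1},x_k)=(x,y)$. Every vertex of $I(y)$ is a later neighbor of $y$ in $H$. We claim that there is a conflict if and only if some $y$ satisfies one of the following:
\begin{enumerate}
\item[(A)] $(y,x)$ is one-way for some $x\in I(y)$;
\item[(B)] $y$ is between two vertices of $I(y)$.
\end{enumerate}
No inner vertex of a conflict is later than both of its neighbors on the path. So a conflict descends to its earliest vertex $y$ and then ascends. If $y$ is an end of the path we get (A), and otherwise we get (B). Conversely, in case (A) the path certifying $x\in I(y)$ has $k\ge2$, since $(x,y)$ is not one-way, and so it is a conflict. In case (B), joining the two certifying paths at $y$ gives a taut sequence. By Lemma~\ref{lem:taut} it is a path, and hence a conflict.

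The sets $I(y)$ satisfy a recurrence. For an earlier neighbor $z$ of $y$,
\begin{equation}\label{eq:rec}
y\in I(z)\iff (y,z)\text{ is one-way, or $y$ is between $z$ and some }x\in I(y).
\end{equation}
We process the vertices from last to first, so $I(y)$ is known when we reach $y$. It suffices to test (A) and (B), and to evaluate \eqref{eq:rec} for all $z$, in $O(\deg_H(y)+1)$ time. This is immediate if $I(y)=\emptyset$, and (A) can always be tested directly.

For $x,x'\in N-y$, write $x\sqsubseteq x'$ if $x=x'$, or if $a(xy)\ge a(x'y)$ and $a(xx')\ge a(x'y)$. For distinct $x,x'$ with $a(xy)\ge a(x'y)$, this says exactly that $y$ is not between them. The relation is transitive. Indeed, let $x\sqsubseteq x'\sqsubseteq x''$ be distinct. Then $a(xy)\ge a(x''y)$, and $x'y$ is a lightest pair in $\set{x,x',y}$. By Lemma~\ref{lem:local}(c),
\[a(xx'')\ge\min\set{a(x'y),a(x'x''),a(yx'')}=a(x''y).\]

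To test (B), let $x^*$ be the last vertex of $I(y)$, and let $K:=K(x^*,d(x^*))$. This is a clique of $H$ containing $y$, so $|K|\le\deg_H(y)+1$. If some $x\in I(y)$ lies outside $K$, then $a(xx^*)=0$ and (B) holds. Otherwise, let $x_1,\dots,x_h$ be the output of \textsc{Peel}$(K,I(y),y)$, and check that $x_i\sqsubseteq x_{i+1}$ for all $i<h$. By Lemma~\ref{lem:peel} and transitivity, the check succeeds if and only if (B) fails.

We stop if (A) or (B) holds. Otherwise, both $x_1,\dots,x_h$ and $p_y$ are sorted by weight to $y$. Merging them gives, for each earlier neighbor $z$, an index $0\le i\le h$ with
\[a(x_iy)\ge a(zy)\ge a(x_{i+1}y),\]
where conditions involving $x_0$ or $x_{h+1}$ are omitted. By transitivity, there is no $x\in I(y)$ with $y$ between $z$ and $x$ if and only if $x_i\sqsubseteq z$ and $z\sqsubseteq x_{i+1}$, with the same convention. This evaluates \eqref{eq:rec} in constant time for each $z$.
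\end{proof}

\section{Characterization of submodularity}
\label{sec:main}

The two parts of the argument combine as follows.

\begin{theorem}\label{thm:main}
For an arborescence game $\nu$ with $n$ players and $m$ arcs, the following are equivalent.
\begin{enumerate}
\item[(i)] The game is submodular.
\item[(ii)] The weights $a$ have a totally balanced representation, and there is no conflict.
\item[(iii)] There are $b\in\R^N$, a totally balanced family $\K$, and numbers $\lambda_K>0$ such that
\[\nu(S)=\sum_{v\in S}b_v+\sum_{K\in\K:\,K\cap S\ne\emptyset}\lambda_K\qquad\text{for all }S\subseteq N.\]
\end{enumerate}
A deterministic algorithm decides in $O(n+m)$ time whether these conditions hold. If they do, it returns $\K$ and $\lambda$, with $\K$ given as at most $m$ clusters of a vine.
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{lem:split}, property $(\star)$ holds and $\pi=\varphi$. Lemmas~\ref{lem:order} and~\ref{lem:vine} give an elimination ordering and a vine, and Lemma~\ref{lem:weights} turns them into a totally balanced representation. By Lemma~\ref{lem:conflict} there is no conflict. This proves (ii).

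Assume (ii). Lemma~\ref{lem:rep} gives $\varphi=\sum_K\lambda_Kg_K$ and $(\star)$, and Lemma~\ref{lem:conflict} gives $\pi=\varphi$. Hence (iii) holds with the same family and weights, and with
\[b_v:=c(r,v)-\sum_{K\ni v}\lambda_K.\]
Finally, (iii) implies (i), because the indicator of $K\cap S\ne\emptyset$ is a submodular function of $S$.

The algorithm has three steps.
\begin{enumerate}
\item Compute an ordering by Lemma~\ref{lem:order} and a vine by Lemma~\ref{lem:vine}. Reject if either algorithm rejects.
\item Reject if $\lambda(K)<0$ for some cluster $K$.
\item Run the test of Lemma~\ref{lem:search}, and accept if and only if there is no conflict.
\end{enumerate}
If $(\star)$ holds, the first two steps do not reject. Conversely, if they do not reject, then $(\star)$ holds by Lemmas~\ref{lem:weights}(a) and~\ref{lem:rep}. In that case the ordering is an elimination ordering by Lemma~\ref{lem:order}, so Lemma~\ref{lem:search} applies. By Lemmas~\ref{lem:split} and~\ref{lem:conflict}, the answer is correct. Each step takes $O(n+m)$ time.
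\end{proof}

For a spanning tree game with edge weights $w$, condition (ii) is easy to read off. We have
\[a(uv)=\max\big\{0,\ \max\set{w(ru),w(rv)}-w(uv)\big\},\]
so the edges of $H$ are the candidate edges of \cite{KS}. A conflict is a taut path $x_0,\dots,x_k$ with $w(rx_0)<w(rx_1)$ and $w(rx_k)<w(rx_{k-1})$. The next corollary shows that neither the description (iii) nor the running time can be improved.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(a)] Every function of the form (iii) is an arborescence game, and differs from a spanning tree game by a modular function.
\item[(b)] The deterministic time complexity of recognizing submodular spanning tree games with $n$ players is $\Theta(n^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), we may assume that all members of $\K$ have size at least two, since singletons can be absorbed into $b$. Put
\[c(r,v):=b_v+\sum_{K\ni v}\lambda_K,\qquad c(u,v):=c(r,v)-\sum_{K\ni u,v}\lambda_K.\]
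Then $(\K,\lambda)$ represents $a$, and no arc is one-way. As in the proof of Theorem~\ref{thm:main}, the resulting game is the given function. If $b$ is changed so that all $c(r,v)$ are equal, the costs between players become symmetric.

The upper bound in (b) follows from Theorem~\ref{thm:main}. For the lower bound, let $n\ge4$. Give weight $2$ to the edges at $r$ and weight $1$ to all other edges. Then $\nu(S)=|S|+1$ for $S\ne\emptyset$, which is submodular. Raising a single edge $xy$ between players to weight $2$ makes $a(xy)=0$, while $a$ stays equal to $1$ on all other pairs. This violates Lemma~\ref{lem:local}(b), so the new game is not submodular. A correct algorithm must therefore read all $\binom n2$ of these weights.
\end{proof}

\section{Shapley value and core membership}
\label{sec:alloc}

The vine is also useful after submodularity has been established. It solves in linear time two problems that are hard for general spanning tree games. The core test below is a greedy procedure of the kind known for totally balanced matrices \cite{HKS}.

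\begin{corollary}
For a submodular arborescence game, one can compute the Shapley value, and test whether a given allocation lies in the core, in $O(n+m)$ time.
\end{corollary}

\begin{proof}
Compute the vine of Theorem~\ref{thm:main}, and put $\lambda_K:=0$ for clusters outside $\K$. Given numbers $\psi(K)$ on the clusters, all the sums $\sum_{K\ni v}\psi(K)$ can be found in linear time. Process the vertices from last to first. At $v$, report the sum of the current numbers on $K(v,0),\dots,K(v,d(v))$, and then add the number on each $K(v,i)$ with $i\ge1$ to the number on $K(v,i)^-$. In particular, we can compute $b$.

Consider the game in which a coalition pays $1$ if it meets $K$, and $0$ otherwise. Its Shapley value charges $1/|K|$ to each member of $K$ and nothing to the other players. By linearity, the Shapley value of $\nu$ charges $b_v+\sum_{K\ni v}\lambda_K/|K|$ to player $v$. These are sums of the kind just computed.

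Now let $\xi$ be an allocation. By (iii) and the max-flow min-cut theorem, $\xi$ lies in the core if and only if each supply $\lambda_K$ can be divided among the members of $K$, in nonnegative amounts, so that every $v$ receives $\xi_v-b_v$. Let $v$ be the last vertex. The clusters containing it are $K(v,0)\subset K(v,1)\subset\cdots$. If $v$ receives something from a larger one while another player receives something from a smaller one, the two players can exchange equal amounts. So we may assume that $v$ draws from these clusters in increasing order, exhausting each before using the next.

We reject if $\xi_v-b_v$ is negative, if it cannot be met, or if supply is left on $K(v,0)=\set v$. Otherwise we move the remaining supply of each $K(v,i)$ with $i\ge1$ to $K(v,i)^-$, and delete $v$. This leaves an equivalent problem of the same form on the earlier vertices. We accept when no vertex remains. The time spent on $v$ is $O(d(v)+1)$.
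\end{proof}

\end{document}
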